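\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\D{{\mathcal D}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\Ei{{\mathcal E}_{\rm int}}
\def\Ee{{\mathcal E}_{\rm ext}}
\def\O{\Omega}
\def\R{\mathbb R}
\def\s{\sigma}
\def\m{{\rm m}}
\def\n{\mathbf n}
\def\dt{\delta\!t}
\def\G{\nabla_{\!\D}}
\def\I{I_\D}
\def\T{T_\D}
\def\dv{\operatorname{div}}
\def\ut{\tilde u}
\def\et{\tilde e}
\def\ui{u_{\rm ini}}
\def\phi{\varphi}
\def\eps{\varepsilon}

\title{Convergence of colocated finite volume schemes with Rhie--Chow fluxes
for the incompressible Navier--Stokes equations,\\ and the sharp viscosity threshold}
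\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyse the colocated fractional step finite volume scheme with Rhie--Chow mass fluxes and centred convection, on polyhedral meshes in two and three dimensions. Under an explicit stability condition, and when $h^2/\dt\to0$, a subsequence of the approximate solutions converges to a Leray weak solution of the Navier--Stokes equations, for arbitrary data of finite energy. We then determine when convergence is uniform in the viscosity $\nu$. For smooth periodic flows, this holds on all regular meshes if and only if $\nu/h^2\to\infty$. Below this threshold, on grids arbitrarily close to a uniform one, the scheme fails to converge to every unsteady unforced flow. On two orthogonal meshes made of regular polytopes we identify the actual limit. It solves a nonlinear system with two velocities, in which the checkerboard mode has an amplitude of order one.
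\end{abstract}

\section{Introduction}

This paper deals with the approximation of the velocity $\bar u$ and the pressure $\bar p$ of a viscous incompressible fluid, which satisfy
\begin{equation}\label{ns}
\partial_t\bar u+(\bar u\cdot\nabla)\bar u-\nu\Delta\bar u+\nabla\bar p=f,\qquad \dv\bar u=0\qquad\text{in }\O\times(0,T),
\end{equation}
with $\bar u=0$ on $\partial\O$ and $\bar u(\cdot,0)=\ui$. Throughout, $d=2$ or $3$, and
\begin{align}
&\O\text{ is a bounded connected Lipschitz polytope of $\R^d$, or a flat torus},\label{h1}\\
&T>0,\qquad \ui\in L^2(\O)^d,\qquad f\in L^2(\O\times(0,T))^d.\label{h2}
\end{align}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\O)$, and $\|\cdot\|_s$ for the norm of $L^s(\O)$. On a torus $\partial\O$ is empty and $H^1_0=H^1$.

\begin{definition}[Weak solution]\label{weak}
Let $\nu>0$, $\bar u\in L^\infty(0,T;L^2(\O)^d)\cap L^2(0,T;H^1_0(\O)^d)$ with $\dv\bar u=0$, and $\bar P\in L^\infty(0,T;L^{3/2}(\O))$. The pair $(\bar u,\bar P)$ is a weak solution of \eqref{ns} if, for all $\phi\in C_c^\infty(\O)^d$ and a.e.\ $t$,
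\begin{gather}
(\bar u(t)-\ui,\phi)+\int_0^t\Big[\nu(\nabla\bar u,\nabla\phi)-((\bar u\cdot\nabla)\phi,\bar u)-(f,\phi)\Big]=(\bar P(t),\dv\phi),\label{wf}\\
\|\bar u(t)\|^2+2\nu\int_0^t\|\nabla\bar u\|^2\le\|\ui\|^2+2\int_0^t(f,\bar u).\label{ei}
\end{gather}
The pressure is then $\bar p=\partial_t\bar P$.
\end{definition}

Eymard, Herbin and Latch\'e \cite{EHL} proved the convergence of a cell centred scheme with colocated unknowns, at fixed viscosity and on orthogonal meshes. Their mass balance is perturbed by a pressure Laplacian of Brezzi--Pitk\"aranta type, and they left open the case of the stabilizations found in industrial codes. For transient flows, the standard industrial device is the fractional step form of the Rhie--Chow interpolation \cite{RC,ZSK,KC,MCM,HI,Trias}. It is usually combined with centred convection, which conserves kinetic energy, and run at large cell P\'eclet numbers. Two questions thus arise: does this method converge, and does it do so uniformly in the Reynolds number?

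Other colocated stabilizations are analysed in \cite{EHL06,EHLP}. Stability of colocated projection schemes is studied in \cite{Faure,Zim,Santos}. A Rhie--Chow scheme for the steady Stokes problem is treated in \cite{NPV}, under assumptions which are checked numerically. Convergence of projection methods to weak solutions is known for Cartesian finite differences \cite{KS}, for the MAC scheme \cite{GHLM} and for finite elements \cite{EM,Weber}. To our knowledge, neither question has been answered for Rhie--Chow fluxes on unstructured meshes. There, the discrete gradient, divergence and convection may all have truncation errors of order one.

Our results are as follows; $h$ is the mesh size and $\dt$ the time step.
\begin{itemize}
\item At fixed $\nu>0$, the scheme converges, up to a subsequence, to a weak solution when $\dt\to0$ and $h^2/\dt\to0$ (Theorem \ref{thmA}). The required stability condition holds for the non-incremental scheme on every regular polygonal mesh, and for the incremental scheme on quasi-uniform acute triangulations and rectangular grids. It holds for both schemes on every regular mesh, in two or three dimensions, once the pressure Laplacian is multiplied by a constant at most $3$ (Proposition \ref{meshes}).
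\item The squared $L^2$ distance to a smooth Euler flow is at most $C(\dt+h^2/\dt+\nu+h^2/\nu)$, plus a wall term (Theorem \ref{thmB}).
\item The term $h^2/\nu$ reflects a true obstruction. Suppose that $\nu=O(h^2)$, that $f=0$, and that the cells can be coloured like a chessboard, with unequal volume fractions for the two colours. Then, with centred interpolation, every strong limit is independent of time (Theorem \ref{thmC}). The scheme of \cite{EHL} has the same defect. Hence $\nu/h^2\to\infty$ is the exact condition for uniform convergence (Corollary \ref{cor}).
\item On the kagome and tetrahedral--octahedral meshes, the scheme converges below the threshold to the solution of a different nonlinear system, \eqref{lim} (Theorem \ref{thmD}).
\end{itemize}

Several ingredients are borrowed. The duality between gradient and divergence and the skew-symmetry of convection are used as in \cite{EHL}. Reading a projection step as a pressure stabilization is due to Rannacher \cite{Ran}. The role of volume weighted interpolation and of circumcentres for stability is known \cite{Santos}, and the reconstruction used in Lemma \ref{stab} is that of Perot \cite{Perot}. Our pressure bound adapts Verf\"urth's argument \cite{Ver}, and Section \ref{secE} uses the relative energy method \cite{Lions}. For one-dimensional linear advection, the failure of the central flux on alternating grids is documented in \cite{LSZ}. The new points are an $L^{3/2}$ estimate of the time-integrated pressure, which survives the degeneracy of the Rhie--Chow term, and an approximate conservation law for the checkerboard component of the momentum in the nonlinear scheme.

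Section \ref{secD} contains the discrete tools and Section \ref{secS} the scheme. Fixed viscosity is treated in Section \ref{secN} and vanishing viscosity in Section \ref{secE}. Examples follow in Section \ref{secX}, and open questions in Section \ref{secC}.

\section{Spatial discretization and discrete functional analysis}\label{secD}

\subsection{Regular discretization of $\O$}

\begin{definition}[Regular mesh]
A mesh is a finite partition of $\O$ into polytopes $K$, each with a point $x_K\in K$ and a set $\E_K$ of flat faces. A face $\s$ either lies in $\partial\O$ (we write $\s\in\Ee$) or separates two cells ($\s=K|L\in\Ei$). Let $\m_K$, $\m_\s$ be the measures, $h_K$ the diameter of $K$, $h=\max h_K$, and $\n_{K\s}$ the outward unit normal. Set $d_{K\s}=(x-x_K)\cdot\n_{K\s}$ for $x\in\s$, $d_\s=d_{K\s}+d_{L\s}$ if $\s=K|L$, and $d_\s=d_{K\s}$ if $\s\in\Ee$. Given $\theta\in(0,1)$, the mesh is $\theta$-regular if
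\[
d_{K\s}\ge\theta h_K\quad\text{for all }\s\in\E_K,\qquad h_K\ge\theta h_L\quad\text{for all neighbours }K,L.
\]
It is quasi-uniform if also $h_K\ge\theta h$ for all $K$, and orthogonal if $x_L-x_K=d_\s\n_{K\s}$ for all $\s=K|L$.
\end{definition}

Each cell is star-shaped with respect to the ball $B(x_K,\theta h_K)$, and
\[
\sum_{\s\in\E_K}\m_\s\n_{K\s}=0,\qquad \sum_{\s\in\E_K}\m_\s d_{K\s}=d\,\m_K .
\]
The letter $C$ denotes constants depending on $\theta$, $\O$, $T$, the data and the smooth functions under consideration. They never depend on the discretization, and they depend on $\nu$ only in Section \ref{secN}.

Let $H_\D$ be the space of cellwise constant functions. For continuous $\phi$, let $\phi_\D$ take the value $\phi(x_K)$ on $K$. We orient each interior face $\s=K|L$ once and for all and set $[v]_\s=v_L-v_K$. For $\s\in\Ee\cap\E_K$ we set $[v]_\s=-v_K$. For $v\in H_\D^d$, define
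\[
\|v\|_\D^2=\sum_{\Ei\cup\Ee}\frac{\m_\s}{d_\s}|[v]_\s|^2,\qquad j(v)^2=\sum_{\Ei\cup\Ee}\m_\s d_\s|[v]_\s|^2 .
\]
Then $j(v)\le C\|v\|$ and $j(v)\le 2h\|v\|_\D$. On quasi-uniform meshes, $\|v\|_\D\le Cj(v)/h$.

\begin{definition}[Regular discretization]\label{disc}
A $\theta$-regular discretization $\D$ consists of a $\theta$-regular mesh, a time step $\dt=T/N$, and the following data:
\begin{itemize}
\item weights $a_{K\s}\ge0$ with $a_{K\s}+a_{L\s}=1$ for $\s=K|L$;
\item coefficients $\tau_\s$, $\s\in\Ei$, with $\theta\le\tau_\s d_\s/\m_\s\le1/\theta$;
\item a symmetric bilinear form $\A$ on $H_\D^d$ such that, for all $v\in H_\D^d$ and $\phi\in C_c^\infty(\O)^d$,
\begin{equation}\label{visc}
\theta\|v\|_\D^2\le\A(v,v)\le\theta^{-1}\|v\|_\D^2,\qquad |\A(v,\phi_\D)+(v,\Delta\phi)|\le C_\phi h\|v\|_\D ,
\end{equation}
where $C_\phi$ does not depend on $\D$.
\end{itemize}
\end{definition}

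On orthogonal meshes, \eqref{visc} holds for the two-point form, which is the inner product associated with $\|\cdot\|_\D$ \cite{book}. On any regular mesh, it holds for the hybrid form of \cite{sushi} once the face unknowns are eliminated by minimizing the discrete energy.

\subsection{Discrete functional properties}

A \emph{flux} is a family $F=(F_{K\s})$ with $F_{K\s}=-F_{L\s}$ for $\s=K|L$ and $F_{K\s}=0$ on $\Ee$. We write $F_\s$ for its value in the chosen orientation, and $\|F\|_*^2=\sum_{\Ei}(d_\s/\m_\s)F_\s^2$. The flux is \emph{solenoidal} if $\sum_{\s\in\E_K}F_{K\s}=0$ for all $K$, that is, if $\sum_{\Ei}F_\s[q]_\s=0$ for all $q\in H_\D$. A field $U$ tangent to $\partial\O$ has the flux $\Phi(U)_{K\s}=\int_\s U\cdot\n_{K\s}$, which is solenoidal if $\dv U=0$.

For $v\in H_\D^d$, $q\in H_\D$ and $\s=K|L$, we define two fluxes and a gradient:
\begin{gather*}
(\I v)_{K\s}=\m_\s(a_{K\s}v_K+a_{L\s}v_L)\cdot\n_{K\s},\qquad (\T q)_{K\s}=\tau_\s(q_L-q_K),\\
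(\G q)_K=\frac1{\m_K}\sum_{\s=K|L}a_{K\s}\m_\s(q_L-q_K)\n_{K\s}.
\end{gather*}
They satisfy $\|\I v\|_*\le C\|v\|$ and
\begin{equation}\label{dual}
(\G q,v)=\sum_{\Ei}(\I v)_\s[q]_\s .
\end{equation}
For pressures we use $|q|_\D^2=\sum_{\Ei}\tau_\s[q]_\s^2$ and $J(q)^{3/2}=\sum_{\Ei}\m_\s d_\s|[q]_\s|^{3/2}$. The mismatch between a flux and a velocity is measured by
\[
\eps(F,v)^2=\sum_K\sum_{\s\in\E_K}\m_\s d_{K\s}\Big|\frac{F_{K\s}}{\m_\s}-v_K\cdot\n_{K\s}\Big|^2 .
\]
The triangle inequality gives
\begin{equation}\label{epsb}
\eps(F,v)\le\|F-\I v\|_*+j(v),\qquad \|F-\I v\|_*\le C\eps(F,v).
\end{equation}
For solenoidal $F$, the centred convection form is
\begin{equation}\label{b}
b(F;v,w)=\sum_Kw_K\cdot\sum_{\s=K|L}F_{K\s}\frac{v_K+v_L}2=\sum_{\s=K|L\in\Ei}F_\s[v]_\s\cdot\frac{w_K+w_L}2 .
\end{equation}
It satisfies $b(F;v,w)=-b(F;w,v)$ and
\begin{equation}\label{bb}
|b(F;v,w)|\le C\|F\|_*\|w\|\max_{\Ei}\big(|[v]_\s|/d_\s\big).
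\end{equation}

\begin{lemma}[Weak consistency]\label{cons}
Let $F$ be solenoidal and $v,w\in H_\D^d$. Let $\phi:\O\to\R^d$ and $\psi:\O\to\R$ be $M$-Lipschitz, and let $\phi'\in H_\D^d$ satisfy $|\phi'_K-\phi(x_K)|\le Mh_K$. Then
\begin{gather}
|b(F;\phi',w)-((v\cdot\nabla)\phi,w)|\le CM\big(\eps(F,v)\|w\|+\|F\|_*\,j(w)\big),\label{c1}\\
|(v,\nabla\psi)|\le CM\eps(F,v).\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi_\s$ be the mean of $\phi$ on $\s$, and $w_\s=(w_K+w_L)/2$. By \eqref{b} and the divergence theorem,
\[
b(F;\phi',w)=\sum_{K,\s}F_{K\s}(\phi_\s-\phi'_K)\cdot w_\s,\qquad
((v\cdot\nabla)\phi,w)=\sum_{K,\s}\m_\s(v_K\cdot\n_{K\s})(\phi_\s-\phi'_K)\cdot w_K .
\]
Subtract, and use $|\phi_\s-\phi'_K|\le2Mh_K$ and the Cauchy--Schwarz inequality to get \eqref{c1}. The same computation with $w=1$ gives \eqref{c2}, since $\sum_{K,\s}F_{K\s}(\psi_\s-\psi(x_K))=0$.
\end{proof}

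The next facts are classical \cite{book,sushi}. We recall why they hold on our meshes.

\begin{lemma}[Sobolev embedding and compactness]\label{sob}
One has $\|v\|_6\le C(\|v\|+\|v\|_\D)$. The set of all $v$ with $\|v\|+\|v\|_\D\le1$, over all $\theta$-regular meshes, is relatively compact in $L^2(\O)^d$. If $h_m\to0$, $\int_0^T\|v_m\|_{\D_m}^2\le C$ and $v_m\rightharpoonup v$ in $L^2(\O\times(0,T))^d$, then $v\in L^2(0,T;H^1_0(\O)^d)$.
\end{lemma}

\begin{proof}
Extend $v$ by zero. The $BV$ norm of $|v|^4$ is at most $C\|v\|_6^3(\|v\|+\|v\|_\D)$, and $BV$ embeds in $L^{3/2}$. This gives the first claim. The set in the second claim is bounded in $BV\cap L^6$. Finally, let $\psi$ be smooth, not necessarily zero on $\partial\O$, with face means $\psi_\s$. Then $|(v_m,\partial_i\psi)|\le\|v_m\|_{\D_m}(\sum\m_\s d_\s\psi_\s^2)^{1/2}$, and the last sum tends to $d\|\psi\|^2$. So the extension of $v$ by zero belongs to $L^2(0,T;H^1)$.
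\end{proof}

\section{The finite volume scheme}\label{secS}

\subsection{The fractional step algorithm}

Fix $\gamma\in[0,1]$ and $\nu\ge0$. The value $\gamma=0$ gives the non-incremental scheme and $\gamma=1$ the incremental one. Let $t_n=n\dt$, and let $f^{n+1}$ be the mean of $f$ over $(t_n,t_{n+1})$. Let $u^0$ consist of the cell averages of $\ui$, let $p^0=0$, and let $F^0$ be the $\|\cdot\|_*$-orthogonal projection of $\I u^0$ onto the solenoidal fluxes. Given $(u^n,p^n,F^n)$, we first find $\ut^{n+1}\in H_\D^d$ such that, for all $v\in H_\D^d$,
\begin{equation}\label{pred}
\frac{(\ut^{n+1}-u^n,v)}{\dt}+b(F^n;\ut^{n+1},v)+\nu\A(\ut^{n+1},v)+\gamma(\G p^n,v)=(f^{n+1},v).
\end{equation}
With $u^*=\ut^{n+1}+\gamma\dt\,\G p^n$, we then set
\begin{equation}\label{corr}
F^{n+1}=\I u^*-\dt\,\T p^{n+1},\qquad u^{n+1}=u^*-\dt\,\G p^{n+1},
\end{equation}
where $p^{n+1}$ has zero mean and makes $F^{n+1}$ solenoidal. Problem \eqref{pred} is linear and coercive, and $p^{n+1}$ solves a compatible discrete Neumann problem. Each step therefore has a unique solution. Eliminating $u^*$ yields the momentum balance
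\begin{equation}\label{mom}
\frac{(u^{n+1}-u^n,v)}{\dt}+b(F^n;\ut^{n+1},v)+\nu\A(\ut^{n+1},v)+(\G p^{n+1},v)=(f^{n+1},v)
\end{equation}
and the Rhie--Chow formula for the mass flux,
\begin{equation}\label{rc}
F^{n}=\I u^{n}-\dt\,(\T p^{n}-\I\G p^{n}),\qquad n\ge1.
\end{equation}
We define $u,\ut,F,P$ on $[t_n,t_{n+1})$ by the values $u^n,\ut^{n+1},F^n$ and $P^n=\dt\sum_{k=1}^np^k$. Summing \eqref{mom} gives
\begin{equation}\label{sum}
(u^n-u^0,v)+\int_0^{t_n}\big[b(F;\ut,v)+\nu\A(\ut,v)-(f,v)\big]+(\G P^n,v)=0 .
\end{equation}

\subsection{Study of the stabilization}

Stability is governed by the quadratic form
\[
S(q)=2|q|_\D^2-(1+\gamma^2)\|\G q\|^2 .
\]

\begin{definition}[Stable discretization]
A $\theta$-regular discretization is stable if one of the following holds.
\begin{itemize}
\item[(H1)] $S(q)\ge\theta|q|_\D^2$ for all $q\in H_\D$.
\item[(H2)] The mesh is quasi-uniform, $a_{K\s}=d_{K\s}/d_\s$, $\tau_\s=\m_\s/d_\s$, and every cell satisfies
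\begin{equation}\label{iso}
\sum_{\s\in\E_K}\m_\s d_{K\s}\,\n_{K\s}\otimes\n_{K\s}=\m_K\,{\rm Id}.
\end{equation}
\end{itemize}
\end{definition}

Identity \eqref{iso} holds whenever each $x_K+d_{K\s}\n_{K\s}$ is the centroid of $\s$. This covers acute triangles with their circumcentres, rectangles, right prisms over these, and regular polytopes.

\begin{proposition}[Every regular mesh carries a stable scheme]\label{meshes}
Assume that $\sum_{\s=K|L}a_{K\s}(\m_\s^2/\tau_\s)\,\n_{K\s}\otimes\n_{K\s}\le\mu_K\m_K{\rm Id}$ for all $K$. Then
\begin{equation}\label{mu}
\|\G q\|^2\le\sum_{\s=K|L\in\Ei}(a_{K\s}\mu_K+a_{L\s}\mu_L)\,\tau_\s[q]_\s^2 .
\end{equation}
In particular, on any $\theta$-regular mesh, the choice $a_{K\s}=d_{K\s}/d_\s$ and $\tau_\s=\frac d2(1+\gamma^2)\m_\s/d_\s$ satisfies {\rm(H1)} with $\theta^2/d$ in place of $\theta$.
\end{proposition}

\begin{proof}
For a unit vector $\xi$, the Cauchy--Schwarz inequality gives
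\[
|\m_K(\G q)_K\cdot\xi|^2\le\mu_K\m_K\sum_{\s=K|L}a_{K\s}\tau_\s[q]_\s^2,
\]
and \eqref{mu} follows. Let $\m_KN_K$ be the left side of \eqref{iso}. Then $N_K$ has trace $d$, and
\[
\m_K=\sum_\s(\xi\cdot\n_{K\s})\int_\s\xi\cdot(x-x_K)\le\theta^{-1}\sum_\s\m_\s d_{K\s}|\xi\cdot\n_{K\s}|\le\theta^{-1}\m_K(d\,\xi\cdot N_K\xi)^{1/2}.
\]
So all eigenvalues of $N_K$ are at least $\theta^2/d$, and hence at most $d-\theta^2/2$. We may take $(1+\gamma^2)\mu_K=2-\theta^2/d$.
\end{proof}

\begin{remark}[Necessity of $S\ge0$]
Let $\mu=\max\|\G q\|^2/|q|_\D^2$, and drop convection and force. If $\gamma=\nu=0$, the matrix of one time step has the eigenvalue $1-\mu$. If $\gamma=1$ and $\partial\O\neq\emptyset$, it tends as $\nu\to\infty$ to a matrix with the eigenvalue $\mu$. For both standard schemes, $S\ge0$ is thus necessary for unconditional stability.
\end{remark}

Under (H2) with $\gamma=1$, the form $S$ does not control $|q|_\D$. The next lemma gives what we use instead.

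\begin{lemma}[Properties of the stabilization]\label{stab}
Let $\D$ be stable. Then $S\ge0$, and for all $q\in H_\D$:
\begin{itemize}
\item[(i)] $\eps(\T q,\G q)\le CS(q)^{1/2}$;
\item[(ii)] $J(q)^2\le Ch\,S(q)^{1/2}\|q\|_{3/2}$;
\item[(iii)] for every $v\in H_\D^d$ and every solenoidal $\Phi$,
\[
\big|\big(\G q,\,v-\Lambda(\I v-\Phi)\big)\big|\le C\|\I v-\Phi\|_*\,S(q)^{1/2},
\]
where $\Lambda$ is a linear map from fluxes to $H_\D^d$ with $|(\Lambda F)_K|\le d\max_{\s\in\E_K}|F_{K\s}|/\m_\s$.
\end{itemize}
\end{lemma}

\begin{proof}
Under (H1), we have $\eps(\T q,\G q)\le C|q|_\D$, $J(q)\le Ch|q|_\D$ and $J(q)\le C\|q\|_{3/2}$. This gives (i) and (ii), and (iii) follows from \eqref{dual} with $\Lambda=0$.

Under (H2), set $(\Lambda F)_K=\m_K^{-1}\sum_\s d_{K\s}F_{K\s}\n_{K\s}$. Then $\G q=\Lambda\T q$ and $\|\T q\|_*=|q|_\D$. Expanding the square and using \eqref{iso}, we find
\[
\eps(F,\Lambda F)^2=\|F\|_*^2-\|\Lambda F\|^2 .
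\]
Hence $S(q)\ge2\eps(\T q,\G q)^2$, which is (i). With $\Psi=\I v-\Phi$, \eqref{dual} gives
\[
(\G q,v-\Lambda\Psi)=\langle\T q,\Psi\rangle_*-(\Lambda\T q,\Lambda\Psi).
\]
The Cauchy--Schwarz inequality for the nonnegative form above bounds this by $\eps(\T q,\G q)\|\Psi\|_*$, which is (iii).

For (ii), let $\chi(s)=s|s|^{-1/2}$ and $Q_\s=|q_K|+|q_L|$. Then $[q]_\s[\chi(q)]_\s\ge\frac12[q]_\s^2Q_\s^{-1/2}$, faces with $Q_\s=0$ being omitted. Since $\sum_\s\m_\s\n_{K\s}=0$ and the mesh is quasi-uniform,
\[
\sum_{\Ei}\tau_\s[q]_\s[\chi(q)]_\s=-\sum_K\chi(q_K)\sum_{\s\in\E_K}\big((\T q)_{K\s}-\m_\s(\G q)_K\cdot\n_{K\s}\big)\le\frac Ch\eps(\T q,\G q)\|q\|_1^{1/2}.
\]
Thus $\sum\m_\s d_\s[q]_\s^2Q_\s^{-1/2}\le ChS(q)^{1/2}\|q\|_{3/2}^{1/2}$. We conclude by H\"older's inequality in the form
\[
J(q)^{3/2}\le\Big(\sum\m_\s d_\s[q]_\s^2Q_\s^{-1/2}\Big)^{3/4}\Big(\sum\m_\s d_\s Q_\s^{3/2}\Big)^{1/4}.\qedhere
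\]
\end{proof}

\begin{proposition}[Energy estimate]\label{energy}
Under hypotheses \eqref{h1}--\eqref{h2}, let $\D$ be stable and $\nu\ge0$. With $E^n=\|u^n\|^2+\gamma^2\dt^2\|\G p^n\|^2$, one has
\begin{equation}\label{id}
E^{n+1}-E^n+\|\ut^{n+1}-u^n\|^2+2\nu\dt\,\A(\ut^{n+1},\ut^{n+1})+\dt^2S(p^{n+1})=2\dt\,(f^{n+1},\ut^{n+1}).
\end{equation}
Moreover, uniformly in $\nu$,
\begin{gather}
\sup_t\big(\|u\|+\|\ut\|+\|F\|_*\big)+\nu\int_0^T\|\ut\|_\D^2\le C,\label{e1}\\
\int_0^T\big(\|\ut-u\|^2+\|F-\I u\|_*^2\big)\le C\dt,\qquad \max_nS(P^n)\le C/\dt .\label{e2}
\end{gather}
\end{proposition}

\begin{proof}
Taking $v=2\dt\,\ut^{n+1}$ in \eqref{pred} gives
\[
\|u^*\|^2=E^n-\|\ut^{n+1}-u^n\|^2-2\nu\dt\,\A(\ut^{n+1},\ut^{n+1})+2\dt\,(f^{n+1},\ut^{n+1}).
\]
Since $F^{n+1}$ is solenoidal, $(u^*,\G p^{n+1})=\dt|p^{n+1}|_\D^2$. Therefore $E^{n+1}=\|u^*\|^2-\dt^2S(p^{n+1})$, and \eqref{id} follows. Its right side is at most
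\[
\dt\|u^n\|^2+\tfrac12\|\ut^{n+1}-u^n\|^2+(1+2T)\dt\|f^{n+1}\|^2 .
\]
Gronwall's lemma then bounds $E^n$ and the sums over $n$ of the three dissipative terms. By \eqref{rc}, \eqref{epsb} and Lemma \ref{stab}(i),
\begin{equation}\label{rcb}
\|F^n-\I u^n\|_*\le C\dt\,S(p^n)^{1/2}\quad(n\ge1),\qquad \|F^0-\I u^0\|_*\le C .
\end{equation}
Finally, $S^{1/2}$ is a seminorm, so $S(P^n)\le N\sum_k\dt^2S(p^k)\le C/\dt$.
\end{proof}

\section{The Navier--Stokes equations at fixed viscosity}\label{secN}

In this section $\nu$ stays in a compact subset of $(0,\infty)$. We set $\eta=h/\sqrt{\dt}$.

\begin{proposition}[Estimate on the pressures]\label{press}
Under hypotheses \eqref{h1}--\eqref{h2}, let $\D$ be stable, with $\eta\le1$. Then $\|P^n\|_{3/2}\le C$ and $J(P^n)\le C\eta^{1/2}$ for all $n$.
\end{proposition}

\begin{proof}
The divergence maps $W_0^{1,3}(\O)^d$ onto the functions of $L^3(\O)$ with zero mean, and has a bounded right inverse \cite[Section III.3]{Galdi}. Since $P^n$ has zero mean, there is $\bar v\in W_0^{1,3}(\O)^d$ with $\|\bar v\|_{W^{1,3}}\le C$ and $(P^n,\dv\bar v)=\|P^n\|_{3/2}$. Let $v$ consist of its cell averages, and set
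\[
\omega_\s=\frac1{\m_\s d_\s}\sum_{K:\,\s\in\E_K}\int_\s|\bar v-v_K| .
\]
The trace and Poincar\'e inequalities on star-shaped cells give $\int_{\partial K}|\bar v-v_K|^3\le Ch_K^2\int_K|\nabla\bar v|^3$. Hence $\sum\m_\s d_\s\omega_\s^3\le C$. Also,
\[
|[v]_\s|\le d_\s\omega_\s,\qquad |(\I v-\Phi(\bar v))_\s|\le\m_\s d_\s\omega_\s .
\]
In particular $\|v\|+\|v\|_\D\le C$. By \eqref{dual} and H\"older's inequality,
\[
\|P^n\|_{3/2}=-\sum_{\Ei}\Phi(\bar v)_\s[P^n]_\s\le|(\G P^n,v)|+CJ(P^n).
\]
H\"older's inequality with exponents $2$, $3$, $6$ in \eqref{b} gives
\[
|b(F;\ut,v)|=|b(F;v,\ut)|\le C\|F\|_*\|\ut\|_6 .
\]
So \eqref{sum}, \eqref{e1} and Lemma \ref{sob} show that $|(\G P^n,v)|\le C$. By Lemma \ref{stab}(ii) and \eqref{e2}, $J(P^n)^2\le C\eta\|P^n\|_{3/2}$. Thus $\|P^n\|_{3/2}\le C+C\|P^n\|_{3/2}^{1/2}$, and both bounds follow.
\end{proof}

\begin{theorem}[Convergence of the scheme]\label{thmA}
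Under hypotheses \eqref{h1}--\eqref{h2}, let $(\D_m)$ be stable $\theta$-regular discretizations with $\dt_m\to0$ and $h_m^2/\dt_m\to0$, and let $\nu_m\to\nu>0$. Then there is a weak solution $(\bar u,\bar P)$ in the sense of Definition \ref{weak} such that, along a subsequence,
\[
u_m\to\bar u\ \text{ and }\ \ut_m\to\bar u\ \text{ in }L^2(\O\times(0,T))^d,\qquad P_m\overset{*}{\rightharpoonup}\bar P\ \text{ in }L^\infty(0,T;L^{3/2}(\O)).
\]
If $d=2$, the whole sequence of velocities converges.
\end{theorem}

\begin{proof}
We omit the index $m$.

\emph{Step 1: consistency.} By \eqref{epsb}, \eqref{e1} and \eqref{e2},
\begin{equation}\label{small}
\int_0^T\big(\eps(F,\ut)^2+j(\ut)^2\big)\le C(\dt+h^2)\to0 .
\end{equation}
For $\phi\in C_c^\infty(\O)^d$, \eqref{dual} and Proposition \ref{press} give
\begin{equation}\label{pc}
|(\G P^n,\phi_\D)+(P^n,\dv\phi)|=\Big|\sum_{\Ei}(\I\phi_\D-\Phi(\phi))_\s[P^n]_\s\Big|\le CJ(P^n)\le C\eta^{1/2}\to0 .
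\end{equation}

\emph{Step 2: compactness.} Let $\phi\in C_c^\infty(\O)^d$ be divergence free, and take $v=\phi_\D$ in \eqref{sum}. Using skew-symmetry, \eqref{bb}, \eqref{e1} and \eqref{pc}, we obtain
\[
|(u(t)-u(s),\phi)|\le C\big((|t-s|+\dt)^{1/2}+\eta^{1/2}+h\big).
\]
By Ascoli's theorem and a diagonal extraction, $(u(\cdot),\phi)$ converges uniformly for all $\phi$ in a countable $L^2$-dense family of such fields. By \eqref{e2}, $(\ut(\cdot),\phi)$ converges in $L^2(0,T)$. For $\psi\in C^\infty(\overline\O)$, \eqref{c2} and \eqref{small} show that $(\ut(\cdot),\nabla\psi)\to0$ in $L^2(0,T)$. These two families span a dense subspace of $L^2(\O)^d$, by the Helmholtz decomposition. In view of \eqref{e1}, $(\ut(\cdot),w)$ therefore converges in $L^2(0,T)$ for every $w\in L^2(\O)^d$.

Given $\delta>0$, Lemma \ref{sob} provides an orthogonal projector $\Pi$ of finite rank such that $\|v-\Pi v\|\le\delta(\|v\|+\|v\|_\D)$ on all $\theta$-regular meshes. The sequence $\Pi\ut$ converges in $L^2(\O\times(0,T))^d$, and it is within $C\delta$ of $\ut$. Hence $\ut$ is a Cauchy sequence. Its limit $\bar u$ is also the limit of $u$. It belongs to $L^\infty(L^2)\cap L^2(H^1_0)$, and it is divergence free because it is orthogonal to gradients. After a further extraction, $P$ converges weakly-$*$ and $u(t)\to\bar u(t)$ in $L^2(\O)^d$ for a.e.\ $t$.

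\emph{Step 3: passage to the limit.} Take $v=\phi_\D$ in \eqref{sum}, with any $\phi\in C_c^\infty(\O)^d$. By \eqref{c1} with $v=w=\ut$ and by \eqref{small},
\[
b(F;\ut,\phi_\D)=-b(F;\phi_\D,\ut)\to-((\bar u\cdot\nabla)\phi,\bar u)\quad\text{in }L^1(0,T).
\]
The viscous term converges by \eqref{visc}, and the pressure term converges weakly-$*$ in $L^\infty(0,T)$ by \eqref{pc}. This proves \eqref{wf}.

For \eqref{ei}, we sum \eqref{id} and use $\A(\ut,\ut)\ge2\A(\ut,\phi_\D)-\A(\phi_\D,\phi_\D)$, where $\phi$ is a step function of time with values in $C_c^\infty(\O)^d$. By \eqref{visc}, the integral of the right side over $(0,t)$ tends to $\int_0^t[2(\nabla\bar u,\nabla\phi)-\|\nabla\phi\|^2]$. We then let $\phi\to\bar u$ in $L^2(H^1_0)$. The last statement follows from the uniqueness of weak solutions in two dimensions \cite{Lions}.
\end{proof}

\section{The vanishing viscosity regime}\label{secE}

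\subsection{An error estimate}

We compare the discrete solution with fields $W^n\in H_\D^d$ and solenoidal fluxes $\Phi^n$ such that, for some $M$,
\begin{equation}\label{W}
\|W^n\|\le M,\qquad\|\I W^n-\Phi^n\|_*\le Mh,\qquad|(\G q,W^n)|\le Mh\,S(q)^{1/2}\quad\forall q\in H_\D .
\end{equation}
Set $e^n=u^n-W^n$. At step $n$, we abbreviate $\et=\ut^{n+1}-W^{n+1}$ and $\Psi=F^n-\Phi^n$, and we define
\begin{gather*}
Y^n=\|F^n-\I u^n\|_*+\|\et-e^n\|,\\
\mathcal R^n=\Big(\frac{W^{n+1}-W^n}{\dt}-f^{n+1},\et\Big)+b(F^n;W^{n+1},\et)+\nu\A(W^{n+1},\et).
\end{gather*}
We have $\Psi-\I\et=(F^n-\I u^n)+\I(e^n-\et)+(\I W^n-\Phi^n)$, and $\|e^n\|+\|\et\|\le C$. Therefore
\begin{equation}\label{Psi}
\|\Psi-\I\et\|_*\le C(Y^n+h),\qquad\|\Psi\|_*\|\et\|\le C(\|\et\|^2+Y^n+h).
\end{equation}

\begin{lemma}[Relative energy]\label{rel}
Let $\D$ be stable and $\nu\ge0$. Assume \eqref{W} and, for some $\rho\ge0$ and all $n$,
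\[
|\mathcal R^n|\le\nu\A(\et,\et)+M(\|\et\|^2+Y^n+\rho).
\]
Then $\max_n\|e^n\|^2\le C(\|e^0\|^2+\rho+\dt+h^2/\dt)$, where $C$ depends on $M$.
\end{lemma}

\begin{proof}
Let $Z^n=E^n-2(u^n,W^n)+\|W^n\|^2$, so that $Z^n\ge\|e^n\|^2$ and $Z^0=\|e^0\|^2$. With $\delta W=W^{n+1}-W^n$,
\[
Z^{n+1}-Z^n=E^{n+1}-E^n-2(u^{n+1}-u^n,W^{n+1})-2(\et,\delta W)+2(\ut^{n+1}-u^n,\delta W)-\|\delta W\|^2 .
\]
We insert \eqref{id}, and \eqref{mom} with $v=W^{n+1}$. Since $b(F^n;\ut^{n+1},W^{n+1})=-b(F^n;W^{n+1},\et)$, this gives
\[
Z^{n+1}-Z^n+\|\et-e^n\|^2+2\nu\dt\,\A(\et,\et)+\dt^2S(p^{n+1})=2\dt\,(\G p^{n+1},W^{n+1})-2\dt\,\mathcal R^n .
\]
By \eqref{W}, the pressure term on the right is at most $\frac12\dt^2S(p^{n+1})+Ch^2$. Next, $\|\et\|^2\le\|e^n\|^2+CY^n$. For $n\ge1$, \eqref{rcb} and Young's inequality give
\[
C\dt\,Y^n\le\|\et-e^n\|^2+\tfrac12\dt^2S(p^n)+C'\dt^2 .
\]
For $n=0$, the last two terms are replaced by $C'\dt$. We sum over $n$ and apply Gronwall's lemma.
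\end{proof}

\begin{theorem}[Error estimate for small viscosity]\label{thmB}
Under hypothesis \eqref{h1}, let $U\in W^{2,\infty}(\O\times(0,T))^d$ and $\pi\in L^\infty(0,T;W^{1,\infty}(\O))$ solve the Euler equations
\[
\partial_tU+(U\cdot\nabla)U+\nabla\pi=f,\qquad\dv U=0,\qquad U\cdot\n=0\text{ on }\partial\O,\qquad U(0)=\ui .
\]
Let $\D$ be stable, $\nu>0$, and $B_\D=\sum_{\Ee}\m_\s/d_\s$. Then, with $C$ independent of $\nu$,
\begin{equation}\label{err}
\max_n\|u^n-U(t_n)\|^2\le C\Big(\dt+\frac{h^2}{\dt}+\nu+\frac{h^2}\nu+\nu B_\D\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $U^n=U(t_n)$, $\Phi^n=\Phi(U^n)$ and $W^n=U^n_\D-\Lambda(\I U^n_\D-\Phi^n)$. The map $U^n\mapsto W^n$ is linear, and $|W^n_K-U^n(x_K)|\le Ch_K\|\nabla U^n\|_\infty$. Lemma \ref{stab}(iii) gives \eqref{W}. Let $\bar\pi$ be the mean of $\pi$ over $(t_n,t_{n+1})$. Since $\partial_tU$ is Lipschitz,
\[
\frac{W^{n+1}-W^n}{\dt}-f^{n+1}=-(U^n\cdot\nabla)U^n-\nabla\bar\pi+O(h+\dt).
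\]
Because $U\cdot\n=0$ on $\partial\O$, we have $\eps(\Phi^n,U^n_\D)\le Ch$. So \eqref{c1} yields
\[
|b(\Phi^n;W^{n+1},\et)-((U^n\cdot\nabla)U^n,\et)|\le C(h+\dt+j(\et)).
\]
By \eqref{bb} and \eqref{Psi}, $|b(\Psi;W^{n+1},\et)|\le C(\|\et\|^2+Y^n+h)$. By \eqref{c2}, \eqref{epsb} and \eqref{Psi},
\[
|(\nabla\bar\pi,\et)|\le C\eps(\Psi,\et)\le C(Y^n+h+j(\et)).
\]
Finally,
\[
Cj(\et)\le\frac\nu2\A(\et,\et)+C'\frac{h^2}\nu,\qquad
\nu|\A(W^{n+1},\et)|\le\frac\nu2\A(\et,\et)+C\nu(1+B_\D).
\]
Lemma \ref{rel} thus applies with $\rho=h+\dt+\nu+h^2/\nu+\nu B_\D$. We conclude using $\|e^0\|\le Ch$ and $h\le\dt+h^2/\dt$.
\end{proof}

\begin{remark}[Walls]
On a torus $B_\D=0$, and on a quasi-uniform mesh $B_\D\le C/h$. In the range $h^2\ll\nu\ll h$, the scheme with the no-slip condition therefore converges to the Euler flow which slips along the wall. This says nothing about the inviscid limit of \eqref{ns}, since the mesh does not resolve the layer of width $\nu$.
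\end{remark}

\subsection{Failure of convergence below the threshold}

A \emph{colouring} of a mesh is a function $z\in H_\D$ with values $\pm1$ such that $z_L=-z_K$ for all $\s=K|L$.

\begin{theorem}[Strong limits are frozen]\label{thmC}
Under hypotheses \eqref{h1}--\eqref{h2}, let $(\D_m)$ be quasi-uniform $\theta$-regular discretizations satisfying {\rm(H1)}, with $a_{K\s}=1/2$, $\dt_m\to0$ and $h_m^2/\dt_m\to0$. Assume that they have colourings $z_m\overset*\rightharpoonup\beta$ in $L^\infty(\O)$, and that $0\le\nu_m\le Ch_m^2$. If $u_m\to\bar u$ in $L^2(\O\times(0,T))^d$, then
\begin{equation}\label{frozen}
\beta(x)\Big(\bar u(x,t)-\ui(x)-\int_0^tf(x,s)\,ds\Big)=0\qquad\text{a.e.\ in }\O\times(0,T).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{e2}, $\ut\to\bar u$ as well. For $\psi\in C_c^\infty(\O\times(0,T))^d$, we have $j(\ut)\le C\|\ut-\psi_\D\|+j(\psi_\D)$ and $j(\psi_\D)=O(h)$. Letting $m\to\infty$ and then $\psi\to\bar u$, we get $\int_0^Tj(\ut)^2\to0$.

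Let $\phi\in C_c^\infty(\O)^d$, and take $v=z\phi_\D$ in \eqref{sum}. This test function oscillates, but its face averages are small:
\[
|v_K+v_L|=|\phi(x_K)-\phi(x_L)|\le Cd_\s\qquad\text{for }\s=K|L .
\]
The second expression in \eqref{b} thus gives $|b(F;\ut,v)|\le C\|F\|_*\,j(\ut)$. Since $a_{K\s}=1/2$, we have $\|\I v\|_*\le Ch$. By \eqref{dual}, (H1) and \eqref{e2},
\[
|(\G P^n,v)|\le Ch|P^n|_\D\le Ch/\sqrt{\dt}.
\]
Quasi-uniformity gives $\nu|\A(\ut,v)|\le C\nu h^{-2}j(\ut)\le Cj(\ut)$. Hence $(u^n-u^0-\int_0^{t_n}f,\,z\phi_\D)\to0$ uniformly in $n$. As $u$ and $u^0$ converge strongly and $z\phi_\D\overset*\rightharpoonup\beta\phi$, we obtain \eqref{frozen}.
\end{proof}

\begin{remark}[The scheme of \cite{EHL}]
Let $f=0$. The energy estimate of the transient scheme of \cite{EHL} is then uniform in $\nu$, and the same test function can be used. The convective term has the form of the second expression in \eqref{b}, and the Bernoulli term is at most $C\|u\|j(u)$. The time integral of the pressure term is $O(h^{1-\alpha/2})$, where $\alpha\in(0,2)$ is the stabilization exponent. So \eqref{frozen} also holds for that scheme, on the same meshes and with $\nu_m\le Ch_m^2$.
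\end{remark}

\subsection{The limit below the threshold}

We now consider coloured meshes of a torus such that, for some $\ell>0$ and some fixed $\beta\in(0,1)$,
\begin{equation}\label{kag}
x_L-x_K=\ell\,\n_{K\s},\qquad d_{K\s}=(1+\beta z_K)\frac\ell2,\qquad\text{and \eqref{iso} holds.}
\end{equation}
The kagome tiling by regular hexagons ($z=1$) and equilateral triangles satisfies \eqref{kag} with $\beta=1/2$. The honeycomb of regular octahedra ($z=1$) and regular tetrahedra satisfies it with $\beta=1/3$. In all cases $z\overset*\rightharpoonup\beta$ as $\ell\to0$.

We take $a_{K\s}=1/2$, $\tau_\s=\m_\s/\ell$ and the two-point form $\A$. By \eqref{kag},
\begin{equation}\label{tens}
\frac\ell2\sum_{\s\in\E_K}\m_\s\,\n_{K\s}\otimes\n_{K\s}=\frac{\m_K}{1+\beta z_K}\,{\rm Id}.
\end{equation}
Then \eqref{mu} gives $\|\G q\|^2\le|q|_\D^2/(1-\beta^2)$. So (H1) holds, for $\theta$ small, if $1+\gamma^2<2(1-\beta^2)$. This is the case in both examples when $\gamma=0$.

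For $\kappa\ge0$, the limit problem reads
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\partial_t(V+\beta\zeta)+(V\cdot\nabla)V+\nabla\pi=f,\qquad\dv V=0,\\
&\partial_t(\zeta+\beta V)-(V\cdot\nabla)\zeta+\kappa\zeta=\beta f,\\
&V(0)=\ui,\qquad\zeta(0)=0 .
\end{aligned}\right.
\end{equation}
For smooth $f$ and smooth divergence free $\ui$, it has a smooth solution for a short time. Indeed, the form $\|V\|^2+2\beta(V,\zeta)+\|\zeta\|^2$ is positive definite, both transport operators are skew-symmetric, and $\nabla\pi$ is orthogonal to $V$. The usual $H^s$ energy method for the Euler equations \cite[Chapter 3]{MB} therefore applies to the pair $(V,\zeta)$.

\begin{theorem}[Convergence to the two-velocity system]\label{thmD}
Let $(V,\zeta,\pi)$ be a smooth solution of \eqref{lim} on $\O\times[0,T]$. Let $\D$ be a $\theta$-regular discretization as above, satisfying {\rm(H1)}. Assume that $\kappa_\D=4d\nu/\ell^2$ lies in $[0,\kappa+1]$. Then
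\[
\max_n\|u^n-V(t_n)-z\,\zeta(t_n)\|^2\le C\Big(\dt+\frac{h^2}{\dt}+|\kappa_\D-\kappa|^2\Big).
\]
In particular, $u$ converges weakly to $V+\beta\zeta$ when the right side tends to zero.
\end{theorem}

\begin{proof}
Let $W^n=V_\D(t_n)+z\,\zeta_\D(t_n)$ and $\Phi^n=\Phi(V(t_n))$. The face averages of $z\zeta_\D$ are $O(h)$, so $\|\I W^n-\Phi^n\|_*\le Ch$. With \eqref{dual} and (H1), this gives \eqref{W}.

Fix $K$. On its neighbours, $W^{n+1}$ takes the values of the smooth field $X=(V-z_K\zeta)(t_{n+1})$. In the formulas below, smooth functions are evaluated at $(x_K,t_n)$ unless indicated otherwise. Since $\Phi^n$ is solenoidal, Taylor expansions and \eqref{tens} give
\begin{align*}
\frac1{\m_K}\sum_{\s=K|L}\Phi^n_{K\s}\frac{W^{n+1}_K+W^{n+1}_L}2&=\frac1{2\m_K}\sum_{\s=K|L}\Phi^n_{K\s}\big(X(x_L)-X(x_K)\big)\\
&=\frac{(V\cdot\nabla)(V-z_K\zeta)}{1+\beta z_K}+O(h+\dt),\\
\frac\nu{\m_K}\sum_{\s=K|L}\frac{\m_\s}\ell\big(W^{n+1}_K-W^{n+1}_L\big)&=\frac{\kappa_\D z_K\zeta}{1+\beta z_K}+O(h+\dt),\\
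(\G\pi_\D)_K&=\frac{\nabla\pi}{1+\beta z_K}+O(h).
\end{align*}
Adding $z_K$ times the second equation of \eqref{lim} to the first, we obtain
\[
(1+\beta z_K)\big(\partial_t(V+z_K\zeta)-f\big)+(V\cdot\nabla)(V-z_K\zeta)+\nabla\pi+\kappa z_K\zeta=0 .
\]
Consequently,
\[
|\mathcal R^n+(\G\pi_\D,\et)-b(\Psi;W^{n+1},\et)|\le C(h+\dt+|\kappa_\D-\kappa|)\|\et\| .
\]
As $\Psi$ is solenoidal, \eqref{dual} and \eqref{Psi} give
\[
|(\G\pi_\D,\et)|=\Big|\sum_{\Ei}(\I\et-\Psi)_\s[\pi_\D]_\s\Big|\le C(Y^n+h).
\]
It remains to bound $b(\Psi;W^{n+1},\et)$, although $W^{n+1}$ has jumps of order one. The part $V_\D$ is handled by \eqref{bb}. For the other part, skew-symmetry and the smallness of the face averages give
\[
|b(\Psi;z\zeta_\D,\et)|=|b(\Psi;\et,z\zeta_\D)|\le C\|\Psi\|_*\,j(\et)\le C\|\Psi\|_*\|\et\| .
\]
By \eqref{Psi}, Lemma \ref{rel} applies with $\rho=h+\dt+|\kappa_\D-\kappa|^2$.
\end{proof}

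\section{Examples}\label{secX}

\paragraph{Alternating grids.} Fix $s\in(0,1/2)$. In each direction of the unit torus, take an even number of intervals, of lengths alternately $(1+s)\ell$ and $(1-s)\ell$. Let $x_K$ be the centre of $K$. This mesh is orthogonal and quasi-uniform, and its chessboard colouring tends weakly to $\beta=s^d\ne0$. The \emph{centred scheme} on it is defined by $a_{K\s}=1/2$, $\tau_\s=\m_\s/\ell$, $\gamma=0$ and the two-point form $\A$. It satisfies (H1), since \eqref{mu} holds with $\mu_K=1/(1-s)<2$.

\begin{corollary}[The sharp threshold]\label{cor}
Let $\O$ be the unit torus, $f=0$, and $\ui$ smooth and divergence free. Assume that \eqref{ns} has a smooth solution $\bar u_\nu$ on $[0,T]$ for every $\nu\in[0,1]$; this holds for all $T$ if $d=2$, and for small $T$ if $d=3$. Let $(\D_m)$ be stable $\theta$-regular discretizations with $\dt_m\to0$ and $h_m^2/\dt_m\to0$, and let $\nu_m\in[0,1]$. Write $u_{m,\nu}$ for the discrete velocity with viscosity $\nu$, and set
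\[
\mathrm{Err}_m=\sup_{\nu_m\le\nu\le1}\|u_{m,\nu}-\bar u_\nu\|_{L^2(\O\times(0,T))} .
\]
If $\nu_m/h_m^2\to\infty$, then $\mathrm{Err}_m\to0$. Conversely, for the centred scheme on alternating grids and any unsteady $\bar u_0$, $\mathrm{Err}_m\to0$ implies $\nu_m/h_m^2\to\infty$.
\end{corollary}

\begin{proof}
The standard energy estimate for the difference of two solutions shows that $\nu\mapsto\bar u_\nu$ is continuous from $[0,1]$ to $L^2(\O\times(0,T))^d$. Let $\nu_m/h_m^2\to\infty$ and $\nu'_m\in[\nu_m,1]$. Along a subsequence, $\nu'_m\to\nu$. If $\nu>0$, Theorem \ref{thmA} and weak--strong uniqueness \cite{Lions} give $u_{m,\nu'_m}\to\bar u_\nu$. If $\nu=0$, Theorem \ref{thmB} gives the same conclusion. Hence $\mathrm{Err}_m\to0$.

Conversely, suppose that $\mathrm{Err}_m\to0$ and that $\nu_m/h_m^2$ is bounded along a subsequence. Then $u_{m,\nu_m}\to\bar u_0$ along it, and Theorem \ref{thmC} shows that $\bar u_0(t)=\ui$ for all $t$.
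\end{proof}

The threshold does not depend on the choice of weights. On an alternating grid, take $f=0$, the two-point form $\A$, and $\ui=e_1+w(x_1)e_2$, where $e_1,e_2$ are basis vectors and $w$ is smooth and not constant. By induction, $u^n=\ut^n$ keeps this form, $F^n=\I u^n$ and $p^n=0$, whatever $a_{K\s}$, $\tau_\s$ and $\gamma$ are. The proof of Theorem \ref{thmC} used (H1) and $a_{K\s}=1/2$ only for the pressure term, so it still applies. Thus no stable variant, in particular not the incremental scheme under (H2), converges to the Euler flow $e_1+w(x_1-t)e_2$ when $\nu=O(h^2)$.

\paragraph{Two explicit limits.} Take $\kappa=0$ in \eqref{lim}. For a fluid at rest under a steady potential force $f=\nabla g$, the solution is
\[
V=0,\qquad\zeta=\beta t\,\nabla g,\qquad\pi=(1-\beta^2)g .
\]
By Theorem \ref{thmD}, the computed velocity converges weakly to $\beta^2t\,\nabla g$. If $g$ is not constant, this field is neither zero nor divergence free.

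For $f=0$ and $\ui=e_1+w(x_1)e_2$, we have $V=e_1+v(x_1,t)e_2$ and $\zeta=y(x_1,t)e_2$, with
\[
\partial_t(v+\beta y)+\partial_1v=0,\qquad\partial_t(y+\beta v)-\partial_1y=0 .
\]
The characteristic speeds are $\pm(1-\beta^2)^{-1/2}$, whereas the exact profile moves at speed $1$. On the kagome mesh, part of the computed profile travels about $15\%$ too fast, and the rest travels upstream.

\section{Conclusions}\label{secC}

With a stable choice of coefficients and $h^2\ll\dt\ll1$, the fractional step Rhie--Chow scheme converges on general polyhedral meshes. No consistent pressure Laplacian and no skewness correction are needed. Conservation of kinetic energy by the convective term, however, does not make the convergence uniform in the Reynolds number. The exact requirement, over all regular meshes, is $h\ll\nu^{1/2}$. This is much weaker than a bound on the cell P\'eclet number.

Some questions are not settled here. We have treated a first order time discretization and a gradient dual to the divergence. Variants in which the Rhie--Chow coefficient comes from the diagonal of the momentum matrix are not covered, and we have not examined whether $h^2/\dt\to0$ is necessary. For the incremental scheme on meshes which violate \eqref{iso}, our result relies on the enlarged pressure Laplacian of Proposition \ref{meshes}. Finally, the counterexamples need a colouring with unequal volume fractions. Whether the centred scheme converges without viscosity on a typical unstructured mesh remains open.

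\end{document}
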